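\documentclass[12pt]{amsart}
\usepackage{times,amsfonts,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\PSL}{\mathrm{PSL}_2(\C)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\parskip 3pt

\title{Half-turns and length multiplicities of closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R. Horowitz and B. Randol showed that the length spectrum of a closed hyperbolic surface has unbounded multiplicity, and P. Buser obtained a lower bound of order $L^{\log 2/\log 5}$ for the largest multiplicity of a length at most $L$. We raise the exponent to $\log 2/\log\varphi=1.4404\ldots$, where $\varphi$ is the golden ratio, and we prove the same bound for hyperbolic $3$-manifolds. The proof uses a substitution on three letters which preserves equality of traces among products of half-turns.
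\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Horowitz \cite{Hor} found arbitrarily large sets of pairwise non-conjugate elements of the free group $F(a,b)$ that cannot be distinguished by traces of $2\times 2$ matrices of determinant one. Two words $U,V\in F(a,b)$ are called {\em trace equivalent} if
\begin{equation}\label{equiv}
\tr U(A,B)=\tr V(A,B)\qquad\mbox{for all } A,B\in\SL .
\end{equation}
The length of a closed geodesic is a function of the trace of its holonomy. From this Randol \cite{Ran} deduced that the multiplicities in the length spectrum of every closed hyperbolic surface are unbounded. Masters \cite{Mas} proved the corresponding statement for hyperbolic $3$-manifolds.

We are concerned with how fast these multiplicities must grow. For a hyperbolic manifold $M$, let $m_M(L)$ be the largest number of distinct unoriented primitive closed geodesics of $M$ that share a length not exceeding $L$. For the free group, let $\mu(n)$ be the largest number of pairwise non-conjugate, pairwise trace equivalent words of length at most $n$. On an arithmetic surface $m_M(L)$ grows exponentially, but this is due to the arithmetic of its traces. The best exponent that we know of in print for arbitrary closed surfaces is that of Buser \cite[Section 3.7]{Bus}, whose construction gives multiplicities of order $L^{\log 2/\log 5}$, with $\log 2/\log 5=0.43\ldots$ (See also \cite{GR}, \cite{And}, \cite{Lei} and \cite{Cha} for the structure of trace equivalence classes, and \cite{Kap} for other quantitative questions on traces of words.)

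Let $F_0=0$, $F_1=1$, $F_{k+2}=F_{k+1}+F_k$ be the Fibonacci numbers, and put
\[
\varphi=\frac{1+\sqrt5}{2},\qquad \alpha=\frac{\log 2}{\log\varphi}=1.4404\ldots
\]
Our first result is the following.

\begin{theorem}\label{free}
For every $k\geq 0$ there are $2^{k+2}$ cyclically reduced words of length $2F_{k+4}$ in $F(a,b)$ which are pairwise trace equivalent and pairwise non-conjugate, and none of which is a proper power. In particular $\mu(n)\geq n^{\alpha}/11$ for all $n\geq 6$.
\end{theorem}

It implies that length multiplicities grow faster than linearly for every hyperbolic metric in dimensions two and three:

\begin{theorem}\label{manifold}
Let $M$ be a complete orientable hyperbolic manifold of dimension $2$ or $3$ with non-abelian fundamental group. There is $c>0$ such that
\[
m_M(L)\geq c\,L^{\alpha}
\]
for all sufficiently large $L$. The geodesics giving this bound can be chosen so that their conjugacy classes have equal translation lengths under every homomorphism $\pi_1(M)\to\PSL$.
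\end{theorem}

Both theorems are lower bounds. We do not determine the true order of growth of $\mu(n)$, and we do not know whether it is polynomial.

Two ingredients of the proof are classical. One is the half-turn which inverts both generators of a two-generator subgroup of $\SL$, expressed as a Lie bracket as in J\o rgensen \cite{Jor}. The other is the replacement of a generator by a half-turn in words where its exponents alternate in sign, as in the work of Gehring and Martin \cite{GM} (see also \cite{MM}). The idea of nesting a trace identity inside itself is that of Horowitz and Buser. Here the nesting takes place in a group generated by a Klein four-group and one more half-turn, and we return to the free group only at the end. The three involutions of the Klein group are interchangeable, and by changing their roles at each step we double the number of words while their length grows only by a factor that tends to $\varphi$.

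Recall that two free homotopy classes on a surface are {\em length equivalent} if their geodesics have the same length in every hyperbolic metric. Theorem \ref{manifold} gives large length equivalence classes:

\begin{corollary}
Let $S$ be a closed orientable hyperbolic surface. There is $c>0$ such that, for all sufficiently large $L$, some length equivalence class on $S$ contains at least $c\,L^{\alpha}$ unoriented primitive curves of length at most $L$.
\end{corollary}

\begin{proof}
Take the geodesics given by Theorem \ref{manifold}. The holonomy of any other hyperbolic metric on $S$ is a homomorphism $\pi_1(S)\to\PSL$, and the translation lengths of this homomorphism are the geodesic lengths of that metric.
\end{proof}

\section{Half-turns and ternary words}

\subsection{Half-turns and frames}

We write $X\doteq Y$ when $X=Y$ or $X=-Y$, both for matrices and for numbers. A {\em half-turn} is a matrix $t\in\SL$ with $\tr t=0$. By the Cayley--Hamilton theorem it satisfies $t^2=-I$, so $t^{-1}\doteq t$.

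A {\em frame} is a triple $e=(e_1,e_2,e_3)$ of half-turns with $e_1e_2\doteq e_3$. Taking inverses we also get $e_2e_1\doteq e_3$. The images of $e_1,e_2,e_3$ in $\PSL$ are the non-trivial elements of a Klein four-group.

The next two lemmas are the classical facts mentioned in the introduction. We include their short proofs.

\begin{lemma}\label{bracket}
Let $t$ be a half-turn. For a dense set of $z\in\SL$ there is a half-turn $j$ such that $zj$ and $jt$ are half-turns. Any such $j$ satisfies
\[
jz\doteq z^{-1}j,\qquad jz^{-1}\doteq zj,\qquad jt\doteq tj .
\]
\end{lemma}

\begin{proof}
Put $m=zt-tz$. In a basis where $t=\diag(i,-i)$ we have $\det m=-4z_{12}z_{21}$, which is non-zero for a dense set of $z$. For those $z$ let $j=m/\sqrt{\det m}$, for either choice of the square root. Cyclic invariance of the trace gives $\tr m=\tr(zm)=\tr(mt)=0$, so $j$, $zj$ and $jt$ are half-turns.

Since a half-turn equals its inverse up to sign, we have $zj\doteq jz^{-1}$ and $jt\doteq tj$. Conjugating the first of these relations by $j$ gives $jz\doteq z^{-1}j$.
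\end{proof}

\begin{lemma}\label{replace}
For a dense set of pairs $(A,B)\in\SL\times\SL$ there is $h\in\SL$ such that $h$ commutes with $A$ and $Bh$ is a half-turn.
\end{lemma}

\begin{proof}
The matrices $A$ with distinct eigenvalues are dense. Fix one, and work in a basis where it is diagonal. For a dense set of $B$ we have $B_{11}B_{22}\neq0$, and then we take $h=\diag(\nu,\nu^{-1})$ with $\nu^2=-B_{22}/B_{11}$.
\end{proof}

\subsection{Ternary words and their equivalence}

A {\em ternary word} is a non-empty word $w=w_1\cdots w_n$ in the letters $1,2,3$. Indices are read modulo $n$. We say that $w$ is {\em aperiodic} if no non-trivial cyclic rotation of its indices leaves it unchanged. The {\em content} of $w$ is the triple $(n_1,n_2,n_3)$, where $n_r$ is the number of occurrences of the letter $r$. We call $w$ {\em even} if $n_1$, $n_2$ and $n_3$ are all even.

Given a half-turn $\tau$ and a frame $e$, set
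\[
M_w(\tau,e)=\tau e_{w_1}\,\tau e_{w_2}\cdots\tau e_{w_n}.
\]

\begin{definition}\label{def:approx}
Two ternary words $w$ and $w'$ are {\em equivalent}, written $w\approx w'$, if $\tr M_w(\tau,e)\doteq\tr M_{w'}(\tau,e)$ for every half-turn $\tau$ and every frame $e$.
\end{definition}

\subsection{Markings}

A {\em marking} of an even word $w$ is a sequence $s=(s_1,\ldots,s_n)$ of signs $\pm1$ such that, for every $i$ modulo $n$,
\[
s_{i+1}=-s_i\ \mbox{ if } w_i=2,\qquad s_{i+1}=s_i\ \mbox{ if } w_i\neq 2 .
\]
As $n_2$ is even, $w$ has exactly two markings, and they are opposite. Let $\epsilon_i=0$ if $w_i=1$, and $\epsilon_i=1$ otherwise. For $z\in\SL$ and a half-turn $t$ we define
\[
N_{w,s}(z,t)=z^{s_1}t^{\epsilon_1}\,z^{s_2}t^{\epsilon_2}\cdots z^{s_n}t^{\epsilon_n}.
\]
All our trace identities come from the following lemma. Note that $z$ is arbitrary in it.

\begin{lemma}\label{key}
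Let $w\approx w'$ be even words, possibly equal, and let $s$ and $s'$ be any markings of them. Then
\[
\tr N_{w,s}(z,t)\doteq\tr N_{w',s'}(z,t)
\]
for every $z\in\SL$ and every half-turn $t$.
\end{lemma}

\begin{proof}
The assertion is that two continuous functions of $z$ have the same square, so we may assume that there is a half-turn $j$ as in Lemma \ref{bracket}. Then $\tau=zj$ is a half-turn and $e=(j,t,jt)$ is a frame. They depend only on $z$, $t$ and $j$, and they satisfy
\[
\tau e_1\doteq z,\qquad \tau e_2\doteq z\,t\,j,\qquad \tau e_3\doteq z\,t .
\]
Substitute these expressions in $M_w(\tau,e)$ and move every $j$ to the right end of the product. Up to sign, each $j$ inverts the powers of $z$ that it passes and leaves $t$ unchanged. There is one $j$ for each letter $2$, and $j^{n_2}\doteq I$. Therefore $M_w(\tau,e)\doteq N_{w,s}(z,t)$ when $s$ is the marking with $s_1=1$. For the opposite marking we have $N_{w,-s}(z,t)\doteq jN_{w,s}(z,t)j^{-1}$. So for both markings
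\[
\tr N_{w,s}(z,t)\doteq\tr M_w(\tau,e).
\]
The same holds for $w'$, with the same $\tau$ and $e$, and the lemma follows from Definition \ref{def:approx}.
\end{proof}

\section{The substitution}

\subsection{Definition and invariance of equivalence}

Each marking of an even word will produce a new ternary word.

\begin{definition}\label{def:E}
Let $w$ be an even word with a marking $s$. The word $E(w,s)$ is obtained by replacing each letter $w_i$ with the {\em block} given by the following table:
\[
\begin{array}{c|ccc}
 & w_i=1 & w_i=2 & w_i=3\\ \hline
s_i=+1 & 3 & 22 & 21\\
s_i=-1 & 3 & 11 & 12
\end{array}
\]
\end{definition}

\begin{lemma}\label{invariance}
If $w\approx w'$ are even words, possibly equal, then $E(w,s)\approx E(w',s')$ for all markings $s$ of $w$ and $s'$ of $w'$.
\end{lemma}

\begin{proof}
Let $\tau$ be a half-turn and $e$ a frame, and put $z=e_1\tau e_2$. Writing $p(+1)=1$ and $p(-1)=2$, we have $z^{\sigma}\doteq e_{p(\sigma)}\,\tau\, e_{p(-\sigma)}$ for $\sigma=\pm1$. Hence
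\[
N_{w,s}(z,\tau)\doteq\prod_{i=1}^n e_{p(s_i)}\,\tau\,e_{p(-s_i)}\,\tau^{\epsilon_i}.
\]
Moving the first matrix $e_{p(s_1)}$ to the end does not change the trace, and turns this product into
\begin{equation}\label{product}
\prod_{i=1}^n \tau\,e_{p(-s_i)}\,\tau^{\epsilon_i}\,e_{p(s_{i+1})}.
\end{equation}
We compute the $i$-th factor of \eqref{product}:
\begin{itemize}
\item if $w_i=1$, it is $\tau e_{p(-s_i)}e_{p(s_i)}\doteq\tau e_3$;
\item if $w_i=2$, it is $\tau e_{p(-s_i)}\,\tau e_{p(-s_i)}$;
\item if $w_i=3$, it is $\tau e_{p(-s_i)}\,\tau e_{p(s_i)}$.
\end{itemize}
In each case the subscripts spell the block of Definition \ref{def:E}. Thus
\[
\tr M_{E(w,s)}(\tau,e)\doteq\tr N_{w,s}(z,\tau).
\]
The same formula holds for $(w',s')$, and we conclude by Lemma \ref{key}.
\end{proof}

\subsection{Counting letters and recovering the word}

\begin{lemma}\label{content}
If $w$ is even with content $(n_1,n_2,n_3)$, then $E(w,s)$ has content
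\[
(n_2+n_3,\;n_2+n_3,\;n_1).
\]
In particular $E(w,s)$ is even.
\end{lemma}

\begin{proof}
Each letter $1$ of $w$ contributes one letter $3$. Each letter $3$ contributes one letter $1$ and one letter $2$. The signs $s_i$ alternate along the successive occurrences of the letter $2$, so $n_2/2$ of these contribute $11$ and the other $n_2/2$ contribute $22$.
\end{proof}

\begin{lemma}\label{decode}
Let $w$ and $w'$ be even words, each containing the letters $1$ and $2$, with markings $s$ and $s'$. Every cyclic rotation taking $E(w,s)$ to $E(w',s')$ takes blocks to blocks, and is induced by a cyclic rotation taking $(w,s)$ to $(w',s')$.
\end{lemma}

\begin{proof}
Regard $E(w,s)$ as a cyclic word. It contains the letter $3$, and each occurrence of this letter is a whole block. The remaining letters form maximal runs in the letters $1,2$, each preceded and followed by a $3$. Such a run is a union of blocks of length two, and these are found by pairing its letters from left to right. So the division into blocks depends only on the cyclic word, and the rotation preserves it.

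By the table, a block determines the letter $w_i$ it comes from, and a block of length two also determines $s_i$. There is at least one block of length two, and one sign determines the whole marking.
\end{proof}

\subsection{Iteration}

Define sets of ternary words by
\[
\mathcal W_0=\{1122\},\qquad
\mathcal W_{k+1}=\{E(w,s)\,:\,w\in\mathcal W_k,\ s\mbox{ a marking of }w\}.
\]
This makes sense because, by Lemma \ref{content}, all the words that appear are even.

\begin{proposition}\label{family}
The set $\mathcal W_k$ consists of $2^k$ pairwise equivalent aperiodic words, no two of which are cyclic rotations of each other. All of them have content $(2F_{k+1},2F_{k+1},2F_k)$.
\end{proposition}

\begin{proof}
This is clear for $k=0$. Assume it for $k$. The words of $\mathcal W_{k+1}$ are pairwise equivalent by Lemma \ref{invariance}, and their content is $(2F_{k+2},2F_{k+2},2F_{k+1})$ by Lemma \ref{content}.

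Suppose that a rotation takes $E(w,s)$ to $E(w',s')$, with $w,w'\in\mathcal W_k$. Since $F_{k+1}>0$, Lemma \ref{decode} applies, and the rotation is induced by one taking $(w,s)$ to $(w',s')$. By the induction hypothesis $w=w'$ and the latter rotation is trivial. Hence $s=s'$ and the original rotation is trivial too. It follows that the $2^{k+1}$ pairs $(w,s)$ give aperiodic words, no two of which are rotations of each other.
\end{proof}

\section{Words in the free group}

\subsection{From ternary words to $F(a,b)$}

Let $w$ be an even word containing the letter $2$. An {\em alternation} of $w$ is a sequence $d=(d_1,\ldots,d_n)$ such that $d_i=0$ when $w_i=1$, while the remaining terms are alternately $1$ and $-1$ in cyclic order. Since $n_2+n_3$ is even and positive, there are exactly two alternations. For a marking $s$ and an alternation $d$ we set
\[
U_{w,s,d}=a^{s_1}b^{d_1}\,a^{s_2}b^{d_2}\cdots a^{s_n}b^{d_n}\in F(a,b).
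\]

\begin{lemma}\label{reduced}
The word $U_{w,s,d}$ is cyclically reduced of length $n+n_2+n_3$. Every cyclic rotation taking $U_{w,s,d}$ to $U_{w',s',d'}$ is induced by one taking $(w,s,d)$ to $(w',s',d')$.
\end{lemma}

\begin{proof}
Two letters $b^{\pm1}$ are never cyclically adjacent. The letters $a^{s_i}$ and $a^{s_{i+1}}$ are adjacent only if $w_i=1$, and then $s_i=s_{i+1}$. This proves the first statement.

Cutting the cyclic word before each letter $a^{\pm1}$ recovers the cyclic sequence of the pairs $(s_i,d_i)$. This sequence determines $w$: we have $w_i=1$ if $d_i=0$, and otherwise $w_i$ is $2$ or $3$ according to whether $s_{i+1}=-s_i$ or $s_{i+1}=s_i$.
\end{proof}

\begin{lemma}\label{traces}
Let $w\approx w'$ be even words containing the letter $2$, possibly equal. Then $U_{w,s,d}$ and $U_{w',s',d'}$ are trace equivalent, for all choices of markings and alternations.
\end{lemma}

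\begin{proof}
Write $f(A,B)=\tr U_{w,s,d}(A,B)$ and $f'(A,B)=\tr U_{w',s',d'}(A,B)$. Let $A$, $B$ and $h$ be as in Lemma \ref{replace}, and let $t$ be the half-turn $Bh$.

The exponents of $b$ in $U_{w,s,d}$ alternate, so a cyclic rotation of this word is a word in $a$ and $bab^{-1}$. As $BAB^{-1}=tAt^{-1}$ and $t^{-1}\doteq t$, we obtain
\[
f(A,B)=f(A,t)\doteq\tr N_{w,s}(A,t).
\]
Likewise $f'(A,B)\doteq\tr N_{w',s'}(A,t)$. By Lemma \ref{key} the product $(f-f')(f+f')$ vanishes on a dense set, hence everywhere. The variety $\SL\times\SL$ is irreducible, so one of the two factors vanishes identically. It is not $f+f'$, because $f(I,I)=f'(I,I)=2$.
\end{proof}

\begin{remark}
We have $\mathcal W_1=\{332211,\,331122\}$. The two markings of $331122$ give the words $1212331122$ and $2121332211$ of $\mathcal W_2$. With $C=BAB^{-1}$, the resulting identity is
\[
\tr\big(A^2C^{-2}A\,C\,A^3C^{-1}\big)=\tr\big(A^3C^{-2}A^2\,C\,A\,C^{-1}\big).
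\]
\end{remark}

\subsection{Proof of Theorem \ref{free}}

Consider the words $U_{w,s,d}$ with $w\in\mathcal W_k$. By Proposition \ref{family} there are $2^{k+2}$ triples $(w,s,d)$. The corresponding words are pairwise trace equivalent by Lemma \ref{traces}. By Lemma \ref{reduced} they are cyclically reduced, of length
\[
(4F_{k+1}+2F_k)+(2F_{k+1}+2F_k)=2F_{k+3}+2F_{k+2}=2F_{k+4}.
\]
By Lemma \ref{reduced} and Proposition \ref{family}, a cyclic rotation can take one of these words to another only if the two triples agree and the rotation is trivial. Hence the words are pairwise non-conjugate, and none is a proper power.

Finally let $n\geq6=2F_4$, and take the largest $k\geq0$ with $2F_{k+4}\leq n$. Then $n<2F_{k+5}\leq2\varphi^{k+4}$. Since $\varphi^{\alpha}=2$ and $4\cdot2^{\alpha}<11$, we get
\[
n^{\alpha}<2^{\alpha}\,2^{k+4}<11\cdot2^{k+2}\leq11\,\mu(n).
\]
\qed

\section{Closed geodesics}

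Let $M$ be as in Theorem \ref{manifold}, and identify $\pi_1(M)$ with a torsion-free discrete subgroup $\Gamma$ of $\PSL$ acting on $\Hyp^3$. When $M$ is a surface, $\Gamma$ preserves a plane $\Hyp^2\subset\Hyp^3$. We have to check that the words of Theorem \ref{free} still give many different geodesics after they are mapped into $\Gamma$.

\subsection{Schottky subgroups}

Being torsion-free, discrete and non-abelian, $\Gamma$ is non-elementary. So it contains two loxodromic elements without common fixed points, and sufficiently high powers $A$ and $B$ of them freely generate a Schottky group $H$ (see \cite{Msk}). Every non-trivial element of $H$ is loxodromic, with axis contained in the convex hull $\mathcal C$ of the limit set of $H$, and there is a compact set $K\subset\mathcal C$ with $HK=\mathcal C$. By discreteness, the number
\[
D=\#\{g\in\Gamma\,:\,gK\cap K\neq\emptyset\}
\]
is finite. The following is a standard finiteness argument for convex cocompact subgroups.

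\begin{lemma}\label{bounded}
Let $u\in H$ be non-trivial.
\begin{enumerate}
\item The conjugacy class of $u$ in $\Gamma$ contains at most $D$ conjugacy classes of $H$.
\item If $u$ is not a proper power in $H$ and $u=g^r$ with $g\in\Gamma$ and $r\geq1$, then $r\leq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
After conjugating $u$ in $H$ we may assume that its axis contains a point $x\in K$. Suppose that $\gamma\in\Gamma$ and $\gamma u\gamma^{-1}\in H$. Then $\gamma x$ lies on the axis of $\gamma u\gamma^{-1}$, hence in $\mathcal C$, and so $h\gamma x\in K$ for some $h\in H$. Thus $h\gamma K\cap K\neq\emptyset$. This shows that there are at most $D$ cosets $H\gamma$ with $\gamma u\gamma^{-1}\in H$. The $H$-conjugacy class of $\gamma u\gamma^{-1}$ depends only on the coset, which proves (1).

For (2), write $H\cap\langle g\rangle=\langle g^m\rangle$ with $m\geq1$. Then $m$ divides $r$ and $u=(g^m)^{r/m}$, so $m=r$. Therefore the cosets $Hg^i$ with $0\leq i<r$ are distinct. They all satisfy $g^iug^{-i}=u\in H$, and it follows that $r\leq D$.
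\end{proof}

\subsection{Proof of Theorem \ref{manifold}}

Fix $k\geq0$ and evaluate the $2^{k+2}$ words of Theorem \ref{free} at $(A,B)$. We obtain elements of $H$ which are pairwise non-conjugate in $H$ and are not proper powers in $H$. By Lemma \ref{bounded}(1), at least $2^{k+2}/D$ of them are pairwise non-conjugate in $\Gamma$.

The stabilizer in $\Gamma$ of the axis of such an element $u$ is infinite cyclic. So $u=g^r$, where $r\geq1$ and $g$ represents a primitive closed geodesic. By Lemma \ref{bounded}(2) we have $r\leq D$. Hence at least $2^{k+2}/D^2$ of our elements have the same exponent $r$, and their roots $g$ are pairwise non-conjugate in $\Gamma$. An unoriented primitive geodesic accounts for at most two conjugacy classes, so these roots give at least $2^{k+1}/D^2$ distinct geodesics.

Let $\rho:\Gamma\to\PSL$ be any homomorphism. Its restriction to the free group $H$ lifts to $\SL$, and by \eqref{equiv} the lifts of the elements $\rho(u)$ have a common trace. A matrix with eigenvalues $\lambda^{\pm1}$, where $|\lambda|\geq1$, has translation length $2\log|\lambda|$. So the elements $\rho(u)$ have a common translation length, and dividing by $r$ we see that the same is true of the elements $\rho(g)$. When $\rho$ is the inclusion, this says that our geodesics have a common length $\ell_k$.

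Choose a point $o\in\Hyp^3$ and let $R$ be the larger of the distances from $o$ to $Ao$ and to $Bo$. The triangle inequality gives $\ell_k\leq2RF_{k+4}$. Given $L\geq6R$, take the largest $k\geq0$ with $2RF_{k+4}\leq L$. Then $L<2R\varphi^{k+4}$, and therefore
\[
m_M(L)\ \geq\ \frac{2^{k+1}}{D^2}\ \geq\ \frac{1}{8D^2}\left(\frac{L}{2R}\right)^{\alpha}.
\]
\qed

\end{document}
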